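\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{cors}[dfs]{Corollary}

\newcommand{\QT}{\mathrm{QT}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\SAff}{\mathrm{SAff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\title{Ranks and traces in simple C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackadar and Handelman proved that the normalized quasitraces on a unital C$^*$-algebra form a Choquet simplex in which the tracial states form a closed face. We prove the converse: every metrizable Choquet simplex, together with any closed face, arises in this way from a unital simple separable $\Z$-stable C$^*$-algebra. If the face is nonempty, the algebra can be taken to have the $\K$-theory and the Cuntz semigroup of any prescribed simple infinite-dimensional AF algebra with the given trace simplex. It can instead be taken to have the $\K$-theory of the Jiang--Su algebra. Thus, without exactness, the Cuntz semigroup of a simple $\Z$-stable algebra does not determine its traces, and the Elliott invariant does not determine its Cuntz semigroup.
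\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{intro}

In a $\mathrm{II}_1$ factor, the dimension of a projection can be defined by comparing it with other projections or by evaluating the trace, and Murray and von Neumann showed that the two definitions agree. Much of the structure theory of simple C$^*$-algebras rests on an analogue of this fact: in a sufficiently regular algebra, the ranks of operators are exactly the strictly positive lower semicontinuous affine functions on the tracial state space. This was proved for finite exact $\Z$-stable algebras in \cite{BPT,BT}. Dadarlat and Toms \cite{DT} asked which ranks occur in general, and gave an answer under strict comparison by traces and a restriction on the trace space. Thiel \cite{Th} has now removed the restriction, a step in the proof of the Toms--Winter conjecture \cite{EHSSTW}.

All of these results take place in a setting where traces see every rank. The functionals which actually govern comparison are the quasitraces. Let $\QT(A)$ denote the set of normalized $2$-quasitraces on a unital C$^*$-algebra $A$, and let $\T(A)\subseteq\QT(A)$ be the set of tracial states. The rank of a positive element $a$ is the function
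\[
\sigma\mapsto d_\sigma(a)=\lim_{n\to\infty}\sigma(a^{1/n})
\]
on $\QT(A)$, and the rank function of \cite{DT} is its restriction to $\T(A)$. Blackadar and Handelman \cite[II.4.4--II.4.5]{BH} showed that $\QT(A)$, if nonempty, is a Choquet simplex, metrizable when $A$ is separable, and that $\T(A)$ is a closed face of it. Haagerup \cite{Ha} proved that the two sets coincide when $A$ is exact. Very recently OpenAI \cite{OAI} constructed a C$^*$-algebra with a quasitrace but no tracial state, and such an algebra can be taken to be simple; see also the account of Blackadar and R{\o}rdam \cite{BR}. So the face can be everything, and it can be empty. In order to know how much of the rank of an operator is seen by traces, one has to answer the following question:

\vspace{2mm}
\begin{center}
Which pairs $(\QT(A),\T(A))$ occur for simple $A$, and is the\\ position of $\T(A)$ controlled by $\K$-theory or the Cuntz semigroup?
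\end{center}
\vspace{2mm}

\noindent
Our answer is as follows.

\begin{thms}\label{main}
Let $K$ be a nonempty metrizable Choquet simplex and let $F$ be a closed face of $K$.
\begin{enumerate}
\item[(i)] There are a unital simple separable $\Z$-stable C$^*$-algebra $A$ and an affine homeomorphism $\QT(A)\to K$ which carries $\T(A)$ onto $F$.
\item[(ii)] Suppose that $F\neq\emptyset$, and let $C$ be any unital simple infinite-dimensional AF algebra with $\T(C)=K$. Then $A$ can be chosen quasidiagonal, of real rank zero, and containing $C$ unitally, in such a way that the inclusion induces isomorphisms
\[
\K_*(C)\cong\K_*(A)\quad\text{and}\quad\Cu(C)\cong\Cu(A),
\]
and the homeomorphism in (i) is restriction to $C$.
\item[(iii)] Suppose that $F\neq\emptyset$. Then $A$ can instead be chosen quasidiagonal with
\[
(\K_0(A),\K_0(A)^+,[1_A],\K_1(A))\cong(\mathbb{Z},\mathbb{Z}^+,1,0).
\]
\end{enumerate}
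\end{thms}

\noindent
We make some comments on the statement and its proof.
\begin{itemize}
\item[$\bullet$] Part (i) says that the theorem of Blackadar and Handelman is the only constraint on the pair $(\QT(A),\T(A))$, even among simple $\Z$-stable algebras.
\item[$\bullet$] Parts (ii) and (iii) are the two extreme cases for the pairing with $\K_0$. In (ii) projections separate the quasitraces, while in (iii) there are no nontrivial projections.
\item[$\bullet$] The existence of a nonlinear quasitrace is not reproved here. We use the theorem of \cite{OAI} once, in Lemma \ref{seed}.
\item[$\bullet$] A trace on a simple algebra is faithful. So when $F\ne\emptyset$, no traceless unital algebra can embed in $A$, even in a corner. We place the traceless algebra in a quotient of each building block instead. The kernel then carries unwanted traces. To control them without changing the $\K$-theory, we link the kernel to a large multiple of a fixed finite-dimensional representation.
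\item[$\bullet$] Several ideas are borrowed. Obtaining simplicity by inserting small finite-dimensional representations goes back to Goodearl \cite{Go2}, and was applied to residually finite-dimensional algebras by Dadarlat \cite{Da} and Brown \cite{Br}. Ideals whose traces are forgotten in the limit appear in Elliott's work on the range of the invariant \cite{El}. The averaging in Lemma \ref{collapse} is modelled on the connecting maps of Jiang and Su \cite{JS}.
\item[$\bullet$] The theorem falls short of a full range result for the Elliott invariant. We do not treat arbitrary $\K$-groups and pairings, and for $F=\emptyset$ we have no control of the $\K$-theory. In particular, we do not know whether a traceless algebra can have the $\K$-theory and Cuntz semigroup of $\Z$.
\end{itemize}

Theorem \ref{main} shows that exactness cannot be dropped from the known passages between the Elliott invariant and the Cuntz semigroup \cite{BPT,BT,ADPS}, in either direction. There are $\Z$-stable algebras with the Elliott invariant of $\Z$ and an arbitrary metrizable simplex of quasitraces. There are also $\Z$-stable algebras with the same $\K$-theory and Cuntz semigroup but different trace simplices. Similarly, Hilbert modules over a simple monotracial $\Z$-stable algebra need not be classified by $\K_0$ and tracial rank.

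Section \ref{prelim} collects the facts about quasitraces that we need. Section \ref{blocks} introduces the building blocks for (ii) and the maps between them. Section \ref{simplices} contains two approximation results, one for faces of the trace simplex of an AF algebra and one for quasitraces on a universal algebra. Theorem \ref{main} is proved in Section \ref{mainproof}, and its consequences are given in Section \ref{apps}.

\section{Preliminaries}\label{prelim}

A {\it quasitrace} on a unital C$^*$-algebra $A$ is a function $\sigma:A\to\mathbb{C}$ with the following properties: $\sigma(x^*x)=\sigma(xx^*)\geq0$ for all $x$; $\sigma$ is linear on abelian C$^*$-subalgebras; $\sigma(a+ib)=\sigma(a)+i\sigma(b)$ for self-adjoint $a,b$; and $\sigma$ extends to a function on $\M_2(A)$ with the same three properties. Those with $\sigma(1)=1$ form the set $\QT(A)$, which is compact and convex in the topology of pointwise convergence. We write $\|\sigma-\sigma'\|$ for the supremum of $|\sigma(a)-\sigma'(a)|$ over self-adjoint contractions $a$.

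We use the following facts from \cite{BH} without further comment. Quasitraces are order preserving, so that $|\sigma(a)-\sigma(b)|\leq\sigma(1)\|a-b\|$ for self-adjoint $a,b$. A quasitrace which vanishes on a closed ideal descends to the quotient. Restriction $\QT(A\otimes\M_k)\to\QT(A)$ is a bijection, and we give $\sigma\in\QT(A)$ and its normalized extension the same name. Diagonalizing a self-adjoint $y\in\M_k$ shows that $\sigma(a\otimes y)=\sigma(a)\tr(y)$ for self-adjoint $a$.

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Given $\sigma_n\in\QT(A_n)$, the formula $(a_n)\mapsto\lim_\omega\sigma_n(a_n)$ defines a quasitrace on $\prod A_n$, and hence on $\prod A_n/\bigoplus A_n$. A unital inductive limit of the $A_n$ embeds in this quotient, and it follows that $\QT(\varinjlim A_n)=\varprojlim\QT(A_n)$.

\begin{lms}\label{cut}
Let $R$ and $S$ be unital C$^*$-subalgebras of a C$^*$-algebra $S'$, and let $\sigma$ be a quasitrace on $S$. If $e\in S'$ is positive, commutes with $R$, and satisfies $e^{1/2}R\subseteq S$, then $x\mapsto\sigma(ex)$ is a quasitrace on $R$. If $R\subseteq S$ and $e_1,\ldots,e_n$ are commuting elements of this kind with sum $1$, then $\sigma(x)=\sum_i\sigma(e_ix)$ for $x\in R$.
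\end{lms}

\begin{proof}
With $y=e^{1/2}x$ we have $ex^*x=y^*y$ and $exx^*=yy^*$. Multiplication by $e$ is linear, and on $R$ it preserves self-adjointness and commutation. The same is true of $e\otimes1_2$ and $\M_2(R)$. This proves the first statement. For self-adjoint $x$ the elements $e_ix$ are self-adjoint and commute, which proves the second.
\end{proof}

We write $\tau_\Z$ for the tracial state of the Jiang--Su algebra $\Z$. Recall from \cite{JS} that $A\to A\otimes\Z$ induces an isomorphism on $\K$-groups, and that unital simple infinite-dimensional AF algebras are $\Z$-stable.

\begin{lms}\label{tensorZ}
For every unital $A$, restriction $\QT(A\otimes\Z)\to\QT(A)$ is a bijection. The extension $\tilde\sigma$ of $\sigma$ satisfies $\tilde\sigma(a\otimes h)=\sigma(a)\tau_\Z(h)$ for self-adjoint $a$ and $h$, and is a trace if and only if $\sigma$ is.
\end{lms}

\begin{proof}
The corresponding statements for the universal UHF algebra $\mathcal{Q}$ follow from those for matrices by passing to the limit. Since $\Z\otimes\mathcal{Q}\cong\mathcal{Q}$, both the first map and the composite in
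\[
\QT(A\otimes\Z\otimes\mathcal{Q})\to\QT(A\otimes\Z)\to\QT(A)
\]
are bijective. Hence so is the second map, and the remaining assertions follow by restriction from $A\otimes(\Z\otimes\mathcal{Q})$.
\end{proof}

The main result of \cite{OAI} (see also \cite[Theorem 2.1]{BR}) states that there is a unital separable C$^*$-algebra with a normalized quasitrace and no tracial state. We need it in the following form.

\begin{lms}\label{seed}
There is a unital simple separable C$^*$-algebra $B$ which has exactly one normalized quasitrace and has no tracial state.
\end{lms}

\begin{proof}
The algebra of \cite{OAI} has an extremal quasitrace, and therefore maps unitally to a finite AW$^*$-factor $N$ (\cite{BH,Ha}). The image has no tracial state, so $N$ is of type $\mathrm{II}_1$. The factor $N$ has real rank zero and contains each $\M_k$ unitally, and any two of its projections are comparable. By adjoining countably many elements countably many times, enlarge the image to a separable C$^*$-algebra $B\subseteq N$ with three properties: $B$ has real rank zero; $B$ contains each $\M_k$ unitally; and projections of $B$ which are subequivalent in $N$ are subequivalent in $B$.

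Clearly $B$ has no tracial state. Each nonzero projection of $B$ dominates, up to equivalence, a minimal projection of some $\M_k$, so $B$ is simple. For each $k$, a projection $p\in B$ lies, in the Murray--von Neumann order, between two projections of consecutive ranks in $\M_k$. So any two normalized quasitraces on $B$ agree on $p$. They then agree on self-adjoint elements of finite spectrum, and hence everywhere.
\end{proof}

Throughout, $P$ denotes the universal unital C$^*$-algebra generated by a sequence $(x_i)$ of self-adjoint contractions. Compressing the generators to finite-dimensional subspaces in a faithful representation shows that $P$ is residually finite-dimensional. Sending each $x_i$ to $0$ defines a character $\chi$. The homotopy $x_i\mapsto tx_i$ shows that $\mathbb{C}\to P$ induces an isomorphism on $\K$-theory.

We will obtain simplicity from the following observation.

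\begin{lms}\label{simple}
Suppose that a unital inductive sequence $(A_n,\phi_n)$ of separable C$^*$-algebras is constructed recursively, and that at the $n$th step one is free to prescribe a nonzero positive $d_n\in A_n$ and have $\phi_n(d_n)$ full. Then the $d_n$ can be prescribed so that the limit is simple.
\end{lms}

\begin{proof}
Once $A_n$ is defined, let $S_n$ consist of the elements $(a-1/2)_+$, where $a$ runs through a countable dense set of positive contractions in $A_n$. By a diagonal enumeration we can arrange that each element of each $S_n$ is eventually mapped to zero or to a full element. A nonzero closed ideal of the limit contains an element of norm one which is the image of a positive contraction $b$ in some $A_n$. If $\|a-b\|<1/2$, then the image of $(a-1/2)_+$ is a nonzero element of that ideal. So the ideal contains a full element.
\end{proof}

Finally, we recall the structure of the Cuntz semigroup. For a metrizable Choquet simplex $K$, let $\SAff(K)$ be the set of lower semicontinuous affine functions $K\to(0,\infty]$. Let $A$ be unital, simple, separable and $\Z$-stable, with $\QT(A)\neq\emptyset$. Then $A$ has stable rank one \cite[Theorem 6.7]{Ro}, and there is a natural isomorphism of ordered semigroups
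\begin{equation}\label{cu}
\Cu(A)\cong V(A)\sqcup\SAff(\QT(A)).
\end{equation}
It sends the class of a projection to its class in the Murray--von Neumann semigroup $V(A)$, and any other class to its rank. The addition and order on the right are determined by $V(A)$, $\QT(A)$ and their pairing, as in \cite[Section 6.1]{DT}. No exactness is needed for \eqref{cu}; see \cite[Section 6]{ERS} and \cite[Chapter 7]{APT}. By \cite{CEI}, for an algebra of stable rank one, $\Cu(A)$ is the set of isomorphism classes of countably generated Hilbert $A$-modules, and $A$ has real rank zero if and only if every element of $\Cu(A)$ is the supremum of an increasing sequence of compact elements.

\section{Building blocks with few traces}\label{blocks}

Fix $B$ as in Lemma \ref{seed} and a unital surjection $\pi:P\to B$, with kernel $J$. We also write $\pi$ and $\chi$ for the induced maps on matrices.

Let $E=\bigoplus_{v\in V}\M_{[v]}$ be a finite-dimensional C$^*$-algebra. We write $1_v$ for the unit of the summand $v$, and $\tau_v$ for the tracial state of $E$ supported on it.

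\begin{dfs}\label{marking}
A marking of $E$ consists of a partition $V=V^+\sqcup V^0$, an element $o\in V^0$, and an integer $L\geq1$. Put $z=\sum_{v\in V^+}1_v$, and let $f$ be a minimal projection of the summand $o$. A tracial state $\tau$ of $E$ is admissible if $\tau(f)>L\tau(z)$.
\end{dfs}

Given a marking, put $n_v=[v](1+L[o])$ for $v\in V^+$, and let
\[
R=\bigoplus_{v\in V^+}\M_{n_v}(P)\oplus\bigoplus_{v\in V^0}\M_{[v]},
\]
with coordinate maps $\lambda_v$ for $v\in V$. The {\it block} of the marking is the C$^*$-subalgebra $D\subseteq R$ consisting of those $x$ such that, for every $v\in V^+$,
\begin{equation}\label{block}
\pi(\lambda_v(x))=b_v(x)\oplus\lambda_o(x)^{\oplus L[v]}\quad\text{for some }b_v(x)\in\M_{[v]}(B).
\end{equation}
Both $R$ and $D$ are residually finite-dimensional. The ideal $I=\bigoplus_{v\in V^+}\M_{n_v}(J)$ of $R$ is contained in $D$, and the maps $b_v$ $(v\in V^+)$ and $\lambda_v$ $(v\in V^0)$ identify
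\[
D/I=\bigoplus_{v\in V^+}\M_{[v]}(B)\oplus\bigoplus_{v\in V^0}\M_{[v]}.
\]
Define a unital embedding $\iota:E\to D$ by
\begin{equation}\label{iota}
\lambda_v(\iota(y))=y_v\oplus y_o^{\oplus L[v]}\quad(v\in V^+),\qquad\lambda_v(\iota(y))=y_v\quad(v\in V^0).
\end{equation}
Each summand of $D/I$ has a unique normalized quasitrace, which we regard as an element $q_v$ of $\QT(D)$. For $\tau\in\T(E)$ put
\[
\hat\tau=\sum_{v\in V}\tau(1_v)q_v\in\QT(D).
\]
Then $\hat\tau\circ\iota=\tau$.

We know nothing about the $\K$-theory of $B$. The next lemma shows that this does not matter.

\begin{lms}\label{ktheory}
The map $\iota$ induces an isomorphism $\K_*(E)\to\K_*(D)$.
\end{lms}

\begin{proof}
Let $D^\flat=\bigoplus_{v\in V^+}\M_{[v]}(P)\oplus\bigoplus_{v\in V^0}\M_{[v]}$. The inclusion $E\subseteq D^\flat$ is an isomorphism on $\K$-theory, and formula \eqref{iota} extends $\iota$ to a $*$-homomorphism $D^\flat\to D$. This map carries the ideal $\bigoplus_{v\in V^+}\M_{[v]}(J)$ into $I$ by the upper left corner embeddings, which are isomorphisms on $\K$-theory. It induces an isomorphism of the quotient algebras. Now apply the five lemma to the six-term exact sequences.
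\end{proof}

\begin{lms}\label{decompose}
Every $\sigma\in\QT(D)$ is a convex combination of a quasitrace $\hat\tau$, with $\tau\in\T(E)$, and quasitraces $\sigma_v\circ\lambda_v$, with $v\in V^+$ and $\sigma_v\in\QT(\M_{n_v}(P))$. If $\sigma$ is a trace, then $\tau$ can be chosen with $\tau(z)=0$.
\end{lms}

\begin{proof}
Let $(e_r)$ be an approximate unit of $I$ which is quasicentral in $R$, and let $e$ be its class in $S'=\ell^\infty(R)/c_0(R)$. Extend $\sigma$ along $\omega$ to $S=\ell^\infty(D)/c_0(D)\subseteq S'$. The element $e$ commutes with $R$, and $e^{1/2}R\subseteq S$. By Lemma \ref{cut},
\[
\sigma(x)=\sigma(ex)+\sigma((1-e)x),\quad x\in D.
\]
The first term is the restriction of a quasitrace on $R$ which vanishes on the summands indexed by $V^0$. The second is a quasitrace on $D$ which vanishes on $I$, and so is a nonnegative combination of the $q_v$. If $\sigma$ is a trace, then so is the second term. It then vanishes on each $\M_{[v]}(B)$, because $B$ has no tracial state.
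\end{proof}

We can now construct maps between blocks. Objects attached to a second marked algebra $E'$ carry a prime.

\begin{lms}\label{connect}
Let $E$ be a marked finite-dimensional algebra with block $D$, and let $d\in D$ be nonzero. There is $c\in\mathbb{N}$ with the following property. Let $0<\epsilon\leq1$, and let $E\subseteq E'$ be a unital inclusion into a marked finite-dimensional algebra, with multiplicities $m(v,w)$ for $v\in V$ and $w\in V'$. Suppose that
\begin{enumerate}
\item[(a)] $m(v,w)>c$ for all $v$ and $w$;
\item[(b)] $\tau_w|_E$ is admissible for each $w\in V'^{\,0}$;
\item[(c)] $L'\geq(L+1)/\epsilon$.
\end{enumerate}
Then there is a unital $*$-homomorphism $\phi:D\to D'$ such that:
\begin{enumerate}
\item[(i)] $\phi\circ\iota=\iota'|_E$;
\item[(ii)] $\phi(d)$ is full, and $\phi$ is injective if $V'^{\,+}\neq\emptyset$;
\item[(iii)] if $\sigma\in\QT(D')$ and $\tau=\sigma\circ\iota'$, then $\|\sigma\circ\phi-\hat\tau\circ\phi\|\leq4\epsilon$;
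\item[(iv)] if $\sigma$ in (iii) is a trace, then $\tau(z')\leq\epsilon$.
\end{enumerate}
\end{lms}

\begin{proof}
Choose a finite-dimensional irreducible representation $\theta$ of $R$ with $\theta(d)\neq0$. Let $c_v$ be the multiplicity of the summand $v$ in $\theta\circ\iota$, and put $c=\max_vc_v$. We define the coordinates $\phi_w=\lambda'_w\circ\phi$ of $\phi$ one at a time.

First let $w\in V'^{\,0}$. By (b),
\[
k(w):=m(o,w)-L\sum_{v\in V^+}[v]\,m(v,w)\geq1.
\]
Consider the representation
\begin{equation}\label{fd}
\bigoplus_{v\in V^+}(\chi\circ\lambda_v)^{\oplus m(v,w)}\ \oplus\bigoplus_{v\in V^0\setminus\{o\}}\lambda_v^{\oplus m(v,w)}\ \oplus\ \lambda_o^{\oplus k(w)}
\end{equation}
of $D$. By \eqref{iota}, its composite with $\iota$ has multiplicities $m(\cdot,w)$, so it has dimension $[w]$. If $\theta$ is one of the $\lambda_v$ with $v\in V^0$, let $\phi_w$ be \eqref{fd}. Otherwise $\theta$ factors through $\lambda_v$ for some $v\in V^+$, and $\theta\circ\iota$ is equivalent to $c_v$ copies of $\chi\circ\lambda_v\circ\iota$. In this case let $\phi_w$ be obtained from \eqref{fd} by replacing $c_v$ copies of $\chi\circ\lambda_v$ with $\theta$, which is possible by (a). In both cases $\phi_w:D\to\M_{[w]}$ has $\theta$ as a summand and has $\lambda_o$ as a summand, and $\phi_w\circ\iota$ has multiplicities $m(\cdot,w)$.

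Now let $w\in V'^{\,+}$. Put $a_v=m(v,w)-c_v\geq1$ and
\[
s=L\sum_{v\in V^+}[v]\,a_v\leq L[w]\leq L'[w].
\]
Start with $\phi_{o'}^{\oplus L'[w]}$, remove one summand $\lambda_o$ from each of the first $s$ copies of $\phi_{o'}$, and call the resulting representation $\rho$. Consider the $*$-homomorphism
\begin{equation}\label{big}
\theta\oplus\bigoplus_{v\in V}\lambda_v^{\oplus a_v}\oplus\rho
\end{equation}
from $D$ to matrices over $P$. When we compose with $\pi$, the summands $\lambda_v$ with $v\in V^+$ split off a total of $s$ copies of $\lambda_o$, by \eqref{block}. These replace the ones that were removed. Hence, after conjugating \eqref{big} by a permutation matrix, we obtain a unital $*$-homomorphism $\phi_w:D\to\M_{n'_w}(P)$ with
\[
\pi\circ\phi_w=\beta_w\oplus\phi_{o'}^{\oplus L'[w]},\qquad\beta_w=\theta\oplus\bigoplus_{v\in V^+}b_v^{\oplus a_v}\oplus\bigoplus_{v\in V^0}\lambda_v^{\oplus a_v}.
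\]
Here $\beta_w\circ\iota$ is a scalar representation with multiplicities $m(\cdot,w)$, so $\beta_w$ takes values in $\M_{[w]}(B)$. Thus $\phi=(\phi_w)_{w\in V'}$ satisfies \eqref{block} for $E'$, and maps $D$ unitally to $D'$.

All coordinates of $\phi\circ\iota$ are scalar matrices, and the elements of $D'$ with scalar coordinates are exactly those of $\iota'(E')$. So $\phi\circ\iota$ is $\iota'$ composed with an embedding $E\to E'$ of multiplicities $m(v,w)$. Conjugating $\phi$ by a unitary of $\iota'(E')$ gives (i). This does not affect (ii)--(iv), so we verify those for $\phi$ as defined above.

For (ii), the image of $\phi(d)$ in each simple summand of $D'/I'$ has $\theta(d)$ as a summand, so $\phi(d)$ is full modulo $I'$. Each coordinate of $\phi(d)$ has a nonzero scalar compression, so $\phi(d)$ is full in $R'$. Therefore
\[
I'=\overline{\mathrm{span}}\ I'R'\phi(d)R'I'=\overline{\mathrm{span}}\ I'\phi(d)I'.
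\]
Hence the ideal of $D'$ generated by $\phi(d)$ contains $I'$, and so is all of $D'$. If $w\in V'^{\,+}$, then $\phi_w$ has every $\lambda_v$ as a summand and is injective.

For (iii) and (iv) we apply Lemma \ref{decompose} to $D'$. The maps $\sigma\mapsto\sigma\circ\phi$ and $\sigma\mapsto\hat\tau\circ\phi$ are affine, and they agree on quasitraces which vanish on $I'$. So consider $\sigma=\sigma_w\circ\lambda'_w$ with $w\in V'^{\,+}$. The summand $\rho$ of $\phi_w$ contains at least $(L'-L)[w]$ whole copies of $\phi_{o'}$. The proportion of the matrix size $n'_w$ not occupied by these copies is at most
\[
\frac{1+L[o']}{1+L'[o']}\leq\frac{L+1}{L'}\leq\epsilon.
\]
Since $\sigma_w$ is additive on orthogonal self-adjoint elements and restricts to $\tr$ on scalar matrices, we get $\|\sigma\circ\phi-\tr\circ\phi_{o'}\|\leq2\epsilon$. On the other hand, \eqref{iota} gives
\[
\tau=t\tau_w+(1-t)\tau_{o'},\qquad t=\frac{1}{1+L'[o']}\leq\epsilon,
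\]
so that $\|\hat\tau\circ\phi-\tr\circ\phi_{o'}\|\leq2\epsilon$. This proves (iii). For this $\sigma$ we also have $\tau(z')=t\leq\epsilon$, and (iv) follows from the last sentence of Lemma \ref{decompose}.
\end{proof}

\section{Approximating faces and simplices}\label{simplices}

We first show how a face determines markings. In the next two lemmas, $C$ is a unital simple infinite-dimensional AF algebra, written as the closure of an increasing union of unital finite-dimensional subalgebras $C_N$, and $F$ is a nonempty closed face of $\T(C)$. For a unital finite-dimensional $E\subseteq C$ and a state $\gamma$ on a subalgebra containing $E$, let $\dist_E(\gamma,F)$ be the norm distance from $\gamma|_E$ to the compact convex set $\{\tau|_E:\tau\in F\}$.

\begin{lms}\label{face}
Let $E\subseteq C_{N_0}$ be a unital C$^*$-subalgebra, and let $\eta,\delta>0$. Let $W_N$ be the set of summands $w$ of $C_N$ with $\dist_E(\tau_w,F)\geq\eta$. Then for all sufficiently large $N$,
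\[
\sum_{w\in W_N}\tau(1_w)<\delta,\quad\forall\tau\in F.
\]
\end{lms}

\begin{proof}
Suppose that for infinitely many $N$ the inequality fails at some $\gamma_N\in F$. Extend each $\tau_w$ from $C_N$ to a state of $C$. Let $\mu_N$ be the probability measure on the state space of $C$ which gives this extension the mass $\gamma_N(1_w)$. Pass to a subsequence along which $\mu_N\to\mu$ and $\gamma_N\to\gamma\in F$.

For $N\geq N'$, the measure $\mu_N$ is carried by the closed set of states which are tracial on $C_{N'}$. Hence $\mu$ is carried by $\T(C)$. The barycentre of $\mu_N$ agrees with $\gamma_N$ on $C_N$, so the barycentre of $\mu$ is $\gamma$. Since $F$ is a closed face, $\mu$ is carried by $F$. But the set of states with $\dist_E(\cdot,F)\geq\eta$ is closed and has $\mu_N$-measure at least $\delta$. It therefore has $\mu$-measure at least $\delta$, although it is disjoint from $F$.
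\end{proof}

\begin{lms}\label{refine}
Let $E\subseteq C_{N_0}$ be a unital C$^*$-subalgebra, let $0<\eta<1$, and let $c,L'\in\mathbb{N}$. Then there are $N$, a C$^*$-algebra $E'$ with $C_{N_0}\subseteq E'\subseteq C_N$, and a marking of $E'$ with the given integer $L'$, such that:
\begin{enumerate}
\item[(i)] all multiplicities of the inclusion $E\subseteq E'$ exceed $c$;
\item[(ii)] $\dist_E(\tau_w,F)<\eta$ for each $w\in V'^{\,0}$;
\item[(iii)] $\tau|_{E'}$ is admissible for each $\tau\in F$.
\end{enumerate}
\end{lms}

\begin{proof}
Since $C$ is simple and infinite-dimensional, all multiplicities of $E\subseteq C_{N_1}$ exceed $c$ when $N_1\geq N_0$ is large. By Lemma \ref{face} we may also assume that $C_{N_1}$ has a summand $w_0$ with $\dist_E(\tau_{w_0},F)<\eta$. Let $(e_{ij})$ be matrix units for this summand.

The corner $e_{11}Ce_{11}$ is a simple infinite-dimensional AF algebra, so it contains nonzero projections of uniformly small trace. Choose a nonzero projection $f'\leq e_{11}$ in $\bigcup_NC_N$ such that $p=\sum_ie_{i1}f'e_{1i}$ satisfies $\tau(p)<\eta/4$ for all $\tau\in\T(C)$. Then $p$ commutes with $C_{N_1}$, and $pC_{N_1}$ is a full matrix algebra in which $f'$ is a minimal projection. By simplicity, $\kappa=\min_{\tau\in\T(C)}\tau(f')$ is positive.

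Let $W_N$ be the set of summands $w$ of $C_N$ with $\dist_E(\tau_w,F)\geq\eta/2$. Choose $N\geq N_1$ so large that $f'\in C_N$, that $\tau_w(p)<\eta/4$ for every summand $w$ of $C_N$, and that
\begin{equation}\label{smallweight}
\sum_{w\in W_N}\tau(1_w)<\kappa/L',\quad\forall\tau\in F.
\end{equation}
The second condition can be met by compactness, and the third by Lemma \ref{face}. Put
\[
E'=pC_{N_1}\oplus(1-p)C_N(1-p).
\]
This algebra contains $C_{N_1}$, which gives (i). Its summands are $o'=pC_{N_1}$ and the cut-downs by $1-p$ of the summands of $C_N$. Let $V'^{\,+}$ consist of the cut-downs of the members of $W_N$. Then (iii) follows from \eqref{smallweight}.

The trace $\tau_{o'}$ agrees with $\tau_{w_0}$ on $E$. Since $p$ commutes with $E$, the normalized trace of the cut-down of a summand $w$ differs on $E$ from $\tau_w$ by at most $2\tau_w(p)<\eta/2$ in norm. This proves (ii).
\end{proof}

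We turn to the maps needed for part (iii) of Theorem \ref{main}. In the rest of this section, $M$ is a unital separable quasidiagonal C$^*$-algebra and $\pi_M:P\to M$ is a unital surjection with kernel $J_M$. Put
\[
Y=\{\sigma\circ\pi_M:\sigma\in\QT(M)\}\subseteq\QT(P).
\]
This is the compact convex set of normalized quasitraces which vanish on $J_M$. Fix a dense sequence $(a_i)_{i\geq1}$ of self-adjoint contractions in $P$, and metrize $\QT(P)$ by
\[
\varrho(\sigma,\sigma')=\sum_i2^{-i}|\sigma(a_i)-\sigma'(a_i)|\leq\|\sigma-\sigma'\|.
\]
A unital $*$-homomorphism $\psi$ from $P$ to $P\otimes\M_k$ or to $P\otimes\Z$ induces a continuous affine map $\psi^*:\QT(P)\to\QT(P)$, given by extension followed by composition with $\psi$. It takes traces to traces.

\begin{lms}\label{collapse}
For each $\epsilon>0$ there are $k\in\mathbb{N}$ and a unital $*$-homomorphism $\psi:P\to P\otimes\M_k$ such that $\psi^*\sigma=\sigma$ for all $\sigma\in Y$, and $\varrho(\psi^*\sigma,Y)<\epsilon$ for all $\sigma\in\QT(P)$.
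\end{lms}

\begin{proof}
By quasidiagonality there are asymptotically multiplicative unital completely positive maps $\alpha_r:M\to\M_{k_r}$. We may assume that $\tr\circ\alpha_r$ converges to some $\tau_0\in\T(M)$. Let $(e_r)$ be an approximate unit of $J_M$ which is quasicentral in $P$. Fix an integer $n>4/\epsilon$. For $1\leq j\leq n$, let $f_j:[0,1]\to[0,1]$ be $0$ on $[0,(j-1)/n]$, $1$ on $[j/n,1]$, and linear in between. Define $\psi_{j,r}:P\to P\otimes\M_{k_r}$ by
\[
\psi_{j,r}(x_i)=(1-f_j(e_r))^{1/2}x_i(1-f_j(e_r))^{1/2}\otimes1+f_j(e_r)\otimes\alpha_r(\pi_M(x_i)).
\]
The right-hand side is a self-adjoint contraction, so this determines a unital $*$-homomorphism. Put $\psi_r=\bigoplus_{j=1}^n\psi_{j,r}$. Since $f_j(e_r)\in J_M$, we have $\psi_r^*\sigma=\sigma$ for $\sigma\in Y$.

Suppose that no $\psi_r$ has the second property, and choose $\sigma_r\in\QT(P)$ with $\varrho(\psi_r^*\sigma_r,Y)\geq\epsilon$. Let $\sigma$ be the limit of the $\sigma_r$ along $\omega$, as a quasitrace on
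\[
S=\prod_r(P\otimes\M_{k_r})\Big/\bigoplus_r(P\otimes\M_{k_r}).
\]
The algebra $S$ contains $P$, and the maps $1\otimes\alpha_r\circ\pi_M$ define a unital $*$-homomorphism $\alpha:P\to S$. The element $e=(e_r\otimes1)$ commutes with $P$ and with $\alpha(P)$, and acts as a unit on $J_M$. For each $j$, the $\psi_{j,r}$ define $\Psi_j:P\to S$ with
\[
\Psi_j(x_i)=(1-f_j(e))x_i+f_j(e)\alpha(x_i).
\]
Let $g_0,\ldots,g_n$ be the piecewise linear partition of unity on $[0,1]$ with $g_l(l/n)=1$ and $g_l$ supported in $[(l-1)/n,(l+1)/n]$. By Lemma \ref{cut},
\begin{equation}\label{sum}
\lim_\omega\psi_r^*\sigma_r=\frac1n\sum_{l=0}^n\sum_{j=1}^n\sigma\big(g_l(e)\Psi_j(\cdot)\big),
\end{equation}
and the term indexed by $(l,j)$ is a quasitrace on $P$ of total mass $\sigma(g_l(e))$.

If $j\leq l-1$, then $f_j=1$ on the support of $g_l$. So $g_l(e)\Psi_j(a)=g_l(e)\alpha(a)$ for the generators, and hence for all $a\in P$. The term is then $\sigma(g_l(e))\,\tau_0\circ\pi_M$. If $j\geq l+2$, then $f_j=0$ on the support of $g_l$, and so $g_l(e)\Psi_j(a)=g_l(e)a$. In this case $g_l(1)=0$, so the term vanishes on $J_M$. In both cases the term is a nonnegative multiple of an element of $Y$.

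For each $l$ at most two values of $j$ remain, so the remaining terms contribute mass at most $2/n$ to \eqref{sum}. Hence \eqref{sum} is within $4/n<\epsilon$ of $Y$, contrary to the choice of the $\sigma_r$.
\end{proof}

To keep the $\K$-theory integral we replace the matrix algebra by $\Z$.

\begin{lms}\label{intoZ}
For each $\epsilon>0$ and each nonzero positive $a\in P$, there is an injective unital $*$-homomorphism $\phi:P\to P\otimes\Z$ such that $\phi(a)$ is full,
\[
\varrho(\phi^*\sigma,\sigma)<\epsilon,\ \forall\sigma\in Y,\quad\text{and}\quad\varrho(\phi^*\sigma,Y)<\epsilon,\ \forall\sigma\in\QT(P).
\]
\end{lms}

\begin{proof}
Let $\theta$ be a finite-dimensional representation of $P$ with $\theta(a)\neq0$. Let $\psi:P\to P\otimes\M_k$ be the direct sum of $\id_P$, $\theta$, and a large number of copies of a map given by Lemma \ref{collapse} for $\epsilon/4$. If the number of copies is large enough, then $\psi$ satisfies the two displayed estimates with $\epsilon/2$ in place of $\epsilon$.

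Let $G=\{y\in\mathrm{C}([0,1],\M_k):y(0)\in\mathbb{C}1\}$, and let $t\in G$ be the identity function. Let $n>8/\epsilon$ be a multiple of $k$. By \cite[Proposition 5.1]{RW} there is a completely positive contractive order zero map $\xi:\M_n\to\Z$ with $1-\xi(1)\precsim\xi(e_{11})$, so that $\tau_\Z(\xi(1))\geq1-1/n$. Its restriction to a unital copy of $\M_k$ gives a unital $*$-homomorphism $\gamma:G\to\Z$ with $\gamma(t)=\xi(1)$. Put $g=\min\{2t,1\}$ and $h=\max\{2t-1,0\}$. Then $\tau_\Z(\gamma(h))\geq1-2/n$.

Define $\Phi:P\to P\otimes G$ by $\Phi(x_i)=g\psi(x_i)$, and put $\phi=(\id\otimes\gamma)\circ\Phi$. Since $g=1$ on the support of $h$, we have $h\Phi(x)=h\psi(x)$ for all $x\in P$. The linear map $y\mapsto\gamma(hy)$ is injective on $\M_k$, and $\psi$ is injective, so $\phi$ is injective. If $p\in\M_k$ is the unit of the summand $\theta$, then
\[
(1\otimes\gamma(hp))\,\phi(a)\,(1\otimes\gamma(hp))=1\otimes\gamma(h^2\theta(a))\neq0.
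\]
As $\Z$ is simple, $\phi(a)$ is full.

Let $\sigma\in\QT(P)$, with extension $\tilde\sigma$ to $P\otimes\Z$. By Lemma \ref{cut}, $y\mapsto\tilde\sigma((\id\otimes\gamma)(hy))$ is a quasitrace on $P\otimes\M_k$. By Lemma \ref{tensorZ} it equals $\tau_\Z(\gamma(h))\sigma$ on $P$, and hence on $P\otimes\M_k$. Writing $\Phi(x)=h\psi(x)+(1-h)\Phi(x)$ and using Lemma \ref{cut} again, we obtain
\[
\|\phi^*\sigma-\psi^*\sigma\|\leq2\big(1-\tau_\Z(\gamma(h))\big)\leq4/n<\epsilon/2.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}\label{mainproof}

We prove part (ii) first, then a general theorem which yields part (iii), and finally part (i).

\begin{thms}\label{af}
Let $C$ be a unital simple infinite-dimensional AF algebra, and let $F$ be a nonempty closed face of $\T(C)$. There is a unital simple separable quasidiagonal $\Z$-stable C$^*$-algebra $A$ of real rank zero which contains $C$ unitally and has the following properties. The inclusion induces isomorphisms on $\K$-theory and on Cuntz semigroups. Restriction $\QT(A)\to\T(C)$ is an affine homeomorphism, and it carries $\T(A)$ onto $F$.
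\end{thms}

\begin{proof}
If $F=\T(C)$, take $A=C$. Assume from now on that $F\neq\T(C)$.

We construct marked finite-dimensional algebras $E_1\subseteq E_2\subseteq\cdots$, each contained in some $C_N$, such that every $\tau\in F$ is admissible on each $E_n$. We write $D_n$, $\iota_n$, $z_n$, $L_n$, $V_n^+$ and $V_n^0$ for the associated data. Start with $E_1=\mathbb{C}1$, $V_1^+=\emptyset$ and $L_1=1$.

Suppose that $E_n$ has been chosen, and that a nonzero positive $d_n\in D_n$ is prescribed. Let $c$ be given by Lemma \ref{connect} for $d_n$. Admissibility is an open condition and $F$ is compact. So there is $0<\eta_n<1/n$ such that every $\tau\in\T(E_n)$ with $\dist_{E_n}(\tau,F)<\eta_n$ is admissible. Apply Lemma \ref{refine} with $E=E_n$, some $N_0\geq n$, $\eta=\eta_n$ and $L'=n(L_n+1)$, and let $E_{n+1}$ be the result. The hypotheses of Lemma \ref{connect} hold with $\epsilon=1/n$. We obtain $\phi_n:D_n\to D_{n+1}$ with $\phi_n(d_n)$ full.

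By Lemma \ref{simple} we may arrange that $A_0=\varinjlim(D_n,\phi_n)$ is simple. Since $C_n\subseteq E_{n+1}$, the union of the $E_n$ is dense in $C$. By Lemma \ref{connect}(i) the maps $\iota_n$ give a unital embedding $C\subseteq A_0$. It is an isomorphism on $\K$-theory by Lemma \ref{ktheory} and continuity.

We next compute the quasitraces. Write $\phi_{m,n}:D_m\to D_n$ for the composite connecting maps, and $\tau_n=\tau|_{E_n}$ for $\tau\in\T(C)$. Let $\sigma\in\QT(A_0)$ and $\tau=\sigma|_C$. Lemma \ref{connect}(iii) shows that
\begin{equation}\label{formula}
\sigma(\phi_{m,\infty}(x))=\lim_{n\to\infty}\hat\tau_n(\phi_{m,n}(x)),\quad x\in D_m.
\end{equation}
So $\sigma$ is determined by $\tau$. Conversely, for any $\tau\in\T(C)$, taking the limit in \eqref{formula} along $\omega$ defines a compatible sequence of quasitraces on the $D_m$, and hence an extension of $\tau$ to $A_0$. Restriction $\QT(A_0)\to\T(C)$ is therefore an affine homeomorphism.

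Suppose that $\tau\in F$. By admissibility, $\tau(z_n)<1/L_n$. Since $q_v$ is a trace for $v\in V_n^0$, the quasitrace $\hat\tau_n$ is within $2/L_n$ of a tracial state of $D_n$. As $L_n\to\infty$, \eqref{formula} shows that $\sigma$ is additive on self-adjoint elements, and so is a trace.

Suppose instead that $\sigma$ is a trace. By Lemma \ref{connect}(iv), $\tau(z_{n+1})\leq1/n$. We have $\tau_{n+1}=\sum_w\tau(1_w)\tau_w$, so Lemma \ref{refine}(ii) and the convexity of $F$ give
\begin{equation}\label{near}
\dist_{E_n}(\tau,F)\leq\eta_n+2\tau(z_{n+1}).
\end{equation}
The right-hand side tends to $0$. Since $F$ is closed, $\tau\in F$. Thus $\T(A_0)$ corresponds exactly to $F$.

Inequality \eqref{near} holds for every $\tau\in\T(C)$. Applying it to some $\tau\notin F$ shows that $V_n^+\neq\emptyset$ for all large $n$. So the $\phi_n$ are eventually injective. Hence $A_0$ is the closure of an increasing union of residually finite-dimensional algebras, and is quasidiagonal.

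Put $A=A_0\otimes\Z$. By Lemma \ref{tensorZ}, everything proved so far for $C\subseteq A_0$ also holds for $C\otimes1\subseteq A$. Since $A$ has stable rank one, $V(A)=\K_0(A)^+$. A nonzero projection over the simple algebra $A$ has strictly positive value at each quasitrace. Its class therefore corresponds to an element of $\K_0(C)$ which is strictly positive on $\T(C)$, and such elements lie in $\K_0(C)^+$. So $V(C)\to V(A)$ is an isomorphism. By \eqref{cu} and its naturality, so is $\Cu(C)\to\Cu(A)$. Finally, $C$ has real rank zero, and the criterion from \cite{CEI} recalled in Section \ref{prelim} shows that $A$ does too.
\end{proof}

\begin{thms}\label{projectionless}
Let $M$ be a unital separable quasidiagonal C$^*$-algebra. There are a unital simple separable quasidiagonal $\Z$-stable C$^*$-algebra $A$ with
\[
(\K_0(A),\K_0(A)^+,[1_A],\K_1(A))\cong(\mathbb{Z},\mathbb{Z}^+,1,0)
\]
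and an affine homeomorphism $\QT(M)\to\QT(A)$ which carries $\T(M)$ onto $\T(A)$.
\end{thms}

\begin{proof}
Identify $\QT(M)$ with $Y\subseteq\QT(P)$ as in Section \ref{simplices}. Put $A_m=P\otimes\Z^{\otimes m}$. We choose maps $\phi_m:P\to P\otimes\Z$ recursively, and use $\phi_m\otimes\id:A_m\to A_{m+1}$ as connecting maps. For $n\leq m$ write
\[
\Theta_{n,m}=\phi_n^*\circ\cdots\circ\phi_{m-1}^*:\QT(P)\to\QT(P),
\]
with $\Theta_{m,m}$ the identity.

Suppose that $\phi_1,\ldots,\phi_{m-1}$ have been chosen, and that a nonzero positive $d_m\in A_m$ is prescribed. By Kirchberg's slice lemma \cite[Lemma 4.1.9]{Ro2} and the simplicity of $\Z^{\otimes m}$, the ideal generated by $d_m$ contains $a\otimes1$ for some nonzero positive $a\in P$. Apply Lemma \ref{intoZ} to $a$, so that the image of $d_m$ is full. The finitely many maps $\Theta_{n,m}$ with $n\leq m$ are uniformly continuous. Taking $\epsilon$ small enough, we may therefore arrange that for all $n\leq m$,
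\begin{align}
\varrho(\Theta_{n,m+1}\sigma,\Theta_{n,m}\sigma)&<2^{-m},\quad\forall\sigma\in Y,\label{cauchy}\\
\varrho(\Theta_{n,m+1}\sigma,\Theta_{n,m}Y)&<2^{-m},\quad\forall\sigma\in\QT(P).\label{onto}
\end{align}

By Lemma \ref{simple} we may take the limit $A_\infty$ to be simple. It is quasidiagonal, because the $A_m$ are and the connecting maps are injective. We have $\K_0(A_m)=\mathbb{Z}[1]\cong\mathbb{Z}$ and $\K_1(A_m)=0$, and the connecting maps are unital, so the same holds for $A_\infty$. By Lemma \ref{tensorZ}, $\QT(A_\infty)$ is the set of sequences $(\sigma_n)$ in $\QT(P)$ with $\sigma_n=\phi_n^*\sigma_{n+1}$. Such a sequence defines a trace if and only if every $\sigma_n$ is a trace.

By \eqref{cauchy}, the limits
\[
\Lambda(\sigma)_n=\lim_{m\to\infty}\Theta_{n,m}\sigma
\]
exist uniformly for $\sigma\in Y$. They define a continuous affine map $\Lambda:Y\to\QT(A_\infty)$ with
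\begin{equation}\label{close}
\varrho(\Lambda(\sigma)_n,\Theta_{n,m}\sigma)\leq2^{1-m},\quad n\leq m.
\end{equation}
Taking $m=n$ gives $\Lambda(\sigma)_n\to\sigma$, so $\Lambda$ is injective. Since $\T(P)$ is closed and each $\Theta_{n,m}$ preserves it, we also see that $\Lambda(\sigma)$ is a trace if and only if $\sigma$ is.

Let $(\sigma_n)\in\QT(A_\infty)$. By the choice of $\phi_m$, there is $\gamma_m\in Y$ within $\epsilon$ of $\sigma_m=\phi_m^*\sigma_{m+1}$, where $\epsilon$ is the tolerance used at step $m$. This single point witnesses \eqref{onto} for every $n\leq m$; that is, $\varrho(\sigma_n,\Theta_{n,m}\gamma_m)<2^{-m}$. With \eqref{close}, this gives $\Lambda(\gamma_m)\to(\sigma_n)$ as $m\to\infty$. The range of $\Lambda$ is compact, so $\Lambda$ is onto.

Put $A=A_\infty\otimes\Z$, and apply Lemma \ref{tensorZ} once more. A projection over $A$ of class $j[1_A]$ has value $j$ at every quasitrace, so $j\geq0$. Hence $\K_0(A)^+=\mathbb{Z}^+$.
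\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By a theorem of Blackadar \cite{Bl} and Goodearl \cite{Go1}, there is a unital simple infinite-dimensional AF algebra $C$ with $\T(C)=K$. Part (ii) is Theorem \ref{af}. Part (iii) follows by applying Theorem \ref{projectionless} with $M$ the algebra from part (ii). Either part gives (i) when $F\neq\emptyset$.

If $F=\emptyset$, take $A=B\otimes C$ with $B$ as in Lemma \ref{seed}. This algebra is simple and $\Z$-stable, and it has no tracial state. Since $B$ has a unique normalized quasitrace, $\QT(B\otimes C_N)=\T(C_N)$ for each $N$. Passing to the limit gives $\QT(A)=K$.
\end{proof}

\section{Applications}\label{apps}

\subsection{The Elliott invariant does not determine the Cuntz semigroup}\label{ell}
For unital simple separable finite exact $\Z$-stable algebras, one has
\[
\Cu(A)\cong V(A)\sqcup\SAff(\T(A))
\]
by \cite{BPT,BT}. In \cite{DT} exactness is not assumed, but comparison by traces is. We now see how badly the formula fails when both hypotheses are absent.

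\begin{cors}\label{fakeZ}
For every nonempty metrizable Choquet simplex $K$ there is a unital simple separable quasidiagonal $\Z$-stable C$^*$-algebra $A_K$ which has the same ordered $\K$-theory as $\Z$, has a unique tracial state, and satisfies
\[
\Cu(A_K)\cong\mathbb{Z}^+\sqcup\SAff(K).
\]
If $\Cu(A_K)\cong\Cu(A_{K'})$, then $K$ and $K'$ are affinely homeomorphic.
\end{cors}

\begin{proof}
Apply Theorem \ref{main}(iii) with $F$ a single extreme point, and use \eqref{cu}. The class of the unit is the smallest nonzero compact element of $\Cu(A_K)$. The functionals on $\Cu(A_K)$ which take the value $1$ there form a copy of $\QT(A_K)=K$, by \cite[Section 4]{ERS}.
\end{proof}

\subsection{The Cuntz semigroup does not determine the traces}
For a unital exact algebra, the tracial states can be read off from the Cuntz semigroup as its normalized functionals. This is the first step in recovering the Elliott invariant from Cuntz semigroups \cite{ADPS}. Also, every state on the ordered $\K_0$-group of such an algebra is induced by a trace \cite{BR92,Ha}. Theorem \ref{af} describes exactly what survives of these facts for tracial algebras with the invariants of a simple AF algebra.

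\begin{cors}
Let $(G,u)$ be a countable simple noncyclic dimension group with order unit, and let $F$ be a nonempty set of states on it. The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is a closed face of the state space of $(G,u)$;
\item[(ii)] there is a unital simple separable $\Z$-stable C$^*$-algebra $A$ of real rank zero, with $(\K_0(A),[1_A])\cong(G,u)$ as ordered groups, for which the states induced by traces are exactly those in $F$.
\end{enumerate}
For fixed $(G,u)$, the algebras in (ii) can be chosen to have trivial $\K_1$-groups and isomorphic Cuntz semigroups.
\end{cors}

\begin{proof}
Let $C$ be the unital simple AF algebra with ordered $\K_0$-group $(G,u)$. Its trace simplex is the state space of $(G,u)$, so Theorem \ref{af} gives (i)$\Rightarrow$(ii) and the last statement. Conversely, for $A$ as in (ii), the map from $\QT(A)$ to the state space of $(G,u)$ is onto by \cite{BR92}, and injective by real rank zero. Since $\T(A)$ is a closed face of $\QT(A)$, (i) follows.
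\end{proof}

For example, let $C$ be a unital simple infinite-dimensional AF algebra with $n$ extremal traces. For each $1\leq k\leq n$ there is a simple algebra with the $\K$-theory and Cuntz semigroup of $C$ and exactly $k$ extremal traces.

\subsection{Ranks and Hilbert modules}
In \cite{BT} and \cite{DT}, the countably generated Hilbert modules which are not finitely generated projective are classified by their ranks on traces. The algebras of Corollary \ref{fakeZ} show that simplicity, $\Z$-stability, quasidiagonality and uniqueness of the trace are together not enough for this.

\begin{cors}
Suppose that $K$ has more than one point, let $\tau$ be the tracial state of $A_K$, and let $0<t<\infty$. There are continuum many pairwise nonisomorphic countably generated Hilbert $A_K$-modules $H$ with $d_\tau(H)=t$. One of them is not isomorphic to a closed submodule of $A_K^n$ for any $n$. In particular, $A_K$ does not have strict comparison by traces.
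\end{cors}

\begin{proof}
An extreme point of a metrizable Choquet simplex is exposed (\cite[Section II.5]{Al}). So there is a nonzero continuous affine function $h\geq0$ on $K$ with $h(\tau)=0$. The functions $t+sh$ for $0\leq s<\infty$, and their supremum, are distinct elements of $\SAff(K)$ with value $t$ at $\tau$. By \eqref{cu} and \cite{CEI}, they are the ranks of pairwise nonisomorphic Hilbert modules. The supremum takes the value $\infty$, whereas the rank of a closed submodule of $A_K^n$ is at most $n$. Taking $t<1$ gives the last statement.
\end{proof}

\end{document}
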